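\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\wr}{\mathbin{\mathrm{wr}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\ASL}{ASL}
\newcommand{\F}{\mathbb F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}

\title{Primitive groups are full automorphism groups of edge-transitive hypergraphs with small edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a primitive permutation group $G$ of degree $n$ is the full automorphism group of a $k$-uniform hypergraph on whose edges it acts regularly, whenever $C\log|G|/\log n\le k\le n/2$. For every group this is best possible up to the absolute constant $C$. We deduce that the bound $n^{1/2+\epsilon}$ in the theorem of Babai and Cameron on edge-transitive hypergraphs can be replaced by $\frac32\sqrt n$, and we show that the constant $\frac32$ is optimal. If the socle is not a product of alternating groups, then edges of size $O(\log n)$ suffice. This answers a question of Babai and Cameron.
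\end{abstract}

\section{Introduction}

Let $G$ be a permutation group on a set $X$ of size $n\ge2$. A subset $Y$ \emph{defines} $G$ if $G$ is the full automorphism group of the hypergraph $(X,Y^G)$. Babai and Cameron~\cite{BC} proved that, given $\epsilon>0$, every primitive group of large degree other than $A_n$ is defined by a $k$-set for each $k$ with $n^{1/2+\epsilon}\le k\le n/2$. They asked whether size $n^{0.49}$, or even $n^{o(1)}$, is attainable when the socle is not a product of alternating groups.

If $G$ acts regularly on a family of $k$-sets, then $|G|\le n^k$, so $k\ge\log|G|/\log n$. We show that, up to a constant factor, there is no other obstruction.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. If $G$ is a primitive group on a set $X$ of size $n$, and $k$ is an integer with
\[
C\,\frac{\log|G|}{\log n}\le k\le \frac n2,
\]
then there is a $k$-uniform hypergraph $(X,\mathcal B)$ such that $\Aut(X,\mathcal B)=G$ and $G$ acts regularly on $\mathcal B$.
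\end{thm}

No exceptions need be listed, since the range is empty for $A_n$, for $S_n$, and for small $n$. In terms of the degree alone, we obtain the exact constant.

\begin{thm}\label{sharp}
If $n$ is sufficiently large, every primitive group of degree $n$ other than $A_n$ is defined by a $k$-set for each $k$ with $\frac32\sqrt n\le k\le n/2$. Any set defining $A_m\wr S_2$, of degree $n=m^2$, has size at least $(\frac32-o(1))\sqrt n$.
\end{thm}

A \emph{Cameron group} is a primitive group $G$ with $A_m^\ell\le G\le S_m\wr S_\ell$, where $m\ge5$ and $\ell\ge1$, acting on $\ell$-tuples of $r$-subsets of an $m$-set. All other primitive groups have order $n^{O(\log n)}$~\cite{Cam,Mar}. So Theorem~\ref{main} answers the question above.

\begin{cor}\label{log}
There is an absolute constant $C'$ such that every primitive group of degree $n$ which is not a Cameron group is defined by a $k$-set whenever $C'\log n\le k\le n/2$. In particular, this holds if the socle is not a product of alternating groups.
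\end{cor}

\begin{rk}
The order $\log n$ is best possible, even for hypergraphs which are only edge-transitive. Let $G=\ASL(d,3)$. A set $Y$ of at most $d=\log_3n$ points lies in a hyperplane, so it is fixed by an affine map of determinant $-1$. This map normalizes $G$, and hence preserves $Y^G$. On the other hand, edges of bounded size suffice for groups of polynomially bounded order, such as the solvable primitive groups.
\end{rk}

\begin{rk}
Cameron, Neumann and Saxl~\cite{CNS} showed that all but finitely many primitive groups other than $A_n$ and $S_n$ have a regular orbit on subsets, and Seress~\cite{Ser} found the exceptions. Dalla Volta and Siemons~\cite{DVS} studied which primitive groups are automorphism groups of hypergraphs. Spiga~\cite{Sp} determined the exceptions in the edge-transitive case, with no restriction on the edge size.
\end{rk}

\begin{rk}
A set with trivial stabilizer is a base. So Theorem~\ref{main} strengthens Pyber's base size conjecture, whose proof was completed by Duyan, Halasi and Mar\'oti~\cite{DHM}. We use that result, as well as other consequences of the classification of finite simple groups. We have not computed a value for $C$.
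\end{rk}

\section{Outline of the proof}

Logarithms are to base $2$, and $\beta=\beta(G)=\log|G|/\log n\ge1$. A \emph{giant} is a symmetric or alternating group in its natural action. We write $H_Y$ for a setwise stabilizer and $H_{(Y)}$ for a pointwise stabilizer. The letter $c$ denotes positive absolute constants, not always the same. Neither these nor the constants implied by $O(\cdot)$ depend on $C$. By enlarging $C$, we may assume that $n$ is large and that $G$ is not a giant.

\begin{lem}\label{bounds}
Let $G$ be primitive of degree $n$.
\begin{enumerate}[(a)]
\item $G$ has a base of size at most $2\beta+24$ \cite{HLM}.
\item If $G$ is not a giant, then $|G|<\min(3^n,50n^{\sqrt n})$. Moreover $\beta=O(n^{1/3})$ unless the socle is $A_n$, or $A_m$ on pairs, or $A_m^2$ with $n=m^2$ \cite{Cam,Mar}.
\item If $G$ is not a Cameron group, its minimal degree is at least $n/3$ \cite{LSa}.
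\item There are $n^{O(d)}$ conjugacy classes of $d$-generator primitive subgroups of $S_n$ \cite{JP}.
\end{enumerate}
\end{lem}

Recall also that a non-abelian simple group $T$ has two generators, that $\Out T$ is solvable of order at most $|T|$, and that almost simple groups are boundedly generated. Two elementary counts will recur. A transitive group of degree $n$ preserves at most $n^{\log n}$ partitions, since a block stabilizer is generated by a point stabilizer and at most $\log n$ of its cosets. A transitive $d$-generator group lies in at most $n|H|^d$ conjugates of a given $H\le S_n$, since a conjugating element is determined by its effect on the generators and on one point.

Using the O'Nan--Scott theorem, we attach to $G$ an overgroup $M$, its \emph{envelope}.
\begin{itemize}
\item[(A)] $G=V\rtimes G_0$ is affine, with $X=V=\F_p^d$. Put $M=\AGL(V)$.
\item[(S)] $G$ is almost simple with socle $T$. Put $M=N_{\Sym(X)}(T)$, again an almost simple group. The subcase of $A_m$ acting on $r$-sets, with $2\le r\le m/5$, is called (J).
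\item[(D)] $G$ is of simple diagonal type, with socle $T^a$ and $n=|T|^{a-1}$, $a\ge2$. Put $M=T^a.(\Out T\times S_a)$.
\item[(P)] Otherwise $X=\Delta^\ell$ with $\ell\ge2$ and $|\Delta|\ge5$, and $G\le G_1\wr S_\ell$ is transitive on the coordinates. The \emph{component} $G_1$, induced on a coordinate by its stabilizer, is primitive. Either $G_1$ is of type (D), or it is almost simple with socle $T$ and $T^\ell\le G$. Put $M=\Sym(\Delta)\wr S_\ell$.
\end{itemize}
Twisted wreath products fall under (P), with $G_1$ of type (D) and $a=2$. We call (J) with $r=2$ and (P) with $\ell=2$ the \emph{graph cases}.

We need the following consequences of the solution of the inclusion problem for primitive groups~\cite{LPS,Pr,Asch}. For (c), see also~\cite{Li}.

\begin{lem}\label{incl}
Let $G$ be primitive and not a giant.
\begin{enumerate}[(a)]
\item In case (D), and in case (J) for large $n$, every overgroup of $G$ lies in $M$ or is a giant.
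\item In case (P), a minimal overgroup not in $M$ contains $\Alt(\Delta^j)^{\ell/j}$, for some $G$-invariant partition of the coordinates into parts of size $j\ge2$.
\item In case (A), an overgroup not in $M$ has socle $S^\ell$, with $S$ non-abelian simple, acting coordinatewise on a $G_0$-invariant decomposition $V=V_1\oplus\dots\oplus V_\ell$, $\ell\ge1$. Either $|V_1|\le27$, or $S=\Alt(V_1)$, or $|V_1|$ is prime and $S=\PSL(e,q)$ acts as on projective points.
\item In case (S), for large $n$, every overgroup is almost simple unless $T=\Sp(4,q)$ with $q$ even and $n=q^4(q^2-1)^2/4$. In that case, an overgroup which is not almost simple preserves a decomposition $X=\Delta^2$, the group $T$ acts on each coordinate with stabilizer $\SL(2,q^2).2$, and the overgroup contains the product $T\times T$ of the two induced groups.
\end{enumerate}
\end{lem}

\begin{lem}[Main Lemma]\label{ML}
If $C\beta\le k\le n/2$, there are a tuple $\tau$ of points and a $k$-set $Y$ such that
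\begin{enumerate}[(a)]
\item $\tau$ is a base for $G$, and $G$ is the stabilizer in $M$ of the orbit $\tau^G$;
\item $M_Y$ fixes every entry of $\tau$;
\item no minimal overgroup of $G$ outside $M$ preserves $Y^G$.
\end{enumerate}
\end{lem}

Theorem~\ref{main} follows by the factorization argument of~\cite{BC}. Suppose that a minimal overgroup $H$ of $G$ preserves $Y^G$. Then $H=H_YG$, and $H\le M$ by (c). By (b), $\tau^H=\tau^G$, contrary to (a). So $Y$ defines $G$. Also $G_Y=1$, by (a) and (b).

Sections~\ref{trans} and~\ref{ordered} construct a tuple satisfying (a) of length $O(\beta)$. Section~\ref{rigid} encodes it in a rigid configuration, which is padded with random points to form $Y$. Section~\ref{outside} shows that the random points give (c). The graph cases are treated in Section~\ref{completion}, and Theorem~\ref{sharp} in Section~\ref{constant}.

Giants can be ignored in (c). If a giant preserves $Y^G$, then $G$ is $k$-homogeneous with $6\le k\le n/2$. It is then $6$-transitive~\cite{LW}, and so is itself a giant.

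\section{Overgroups of transitive groups}\label{trans}

For permutation groups, the first lemma is a case of Shearer's inequality~\cite{CGFS}. A standard submodularity argument also gives the linear version.

\begin{lem}\label{shearer}
Let $Q$ be a finite transitive group on a set $\Omega$, or a finite irreducible linear group on a space $\Omega$. For a subset, respectively subspace, $F$, put $\theta(F)=|F|/|\Omega|$, respectively $\dim F/\dim\Omega$. Then $|Q:Q_{(F)}|\ge|Q|^{\theta(F)}$.
\end{lem}

\begin{proof}
Put $\phi(F)=\log|Q:Q_{(F)}|-\theta(F)\log|Q|$. We have $Q_{(F\vee F')}=Q_{(F)}\cap Q_{(F')}$ and $Q_{(F\wedge F')}\supseteq Q_{(F)}Q_{(F')}$. Hence
\[
\phi(F\vee F')+\phi(F\wedge F')\le\phi(F)+\phi(F').
\]
So $\phi$ has a unique largest minimizer. Being $Q$-invariant, it is trivial or all of $\Omega$, and $\phi$ vanishes at both.
\end{proof}

Jaikin-Zapirain and Pyber~\cite{JP} gave an exponential bound for the number of conjugacy classes of transitive groups with few generators. We need a relative version.

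\begin{lem}\label{count}
If $P$ is transitive on a set $\Omega$ of size $\ell$, there are $2^{O(\ell)}$ groups of the form $\langle P,x\rangle$ with $x\in\Sym(\Omega)$.
\end{lem}

\begin{proof}
Let $R$ be such a group, and $\Sigma$ a system of minimal blocks for $R$, of size $s\ge2$; we allow $s=\ell$. There are at most $\ell^{\log\ell}$ choices for $\Sigma$. Bars denote the action on $\Sigma$. Since $|\Sigma|\le\ell/2$, it suffices by induction to show that $\Sigma$ and $\bar R$ leave $2^{O(\ell)}$ choices for $R$.

Fix $\bar x$ with $\bar R=\langle\bar P,\bar x\rangle$. Then $R=\langle P,x\rangle$ for some lift $x$ of $\bar x$. This is Gasch\"utz's argument: by induction on $U$, where $P\le U\le R$ and $\bar U=\bar R$, the number of lifts $x$ with $\langle P,x\rangle=U$ does not depend on the choice of $\bar x$.

Identify all blocks with one block $\Delta$ by elements of $P$. Then $R\le D\wr\Sym(\Sigma)$, where $D$ is the primitive group induced by $R_\Delta$ on $\Delta$. Let $N$ be the kernel of $R$ on $\Sigma$.

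\emph{Case 1: $s\le6$ or $D$ is not a giant.} Given $D$, there are at most $|D|^{\ell/s}\le3^\ell$ lifts of $\bar x$. It remains to count the groups $D$ when $s\ge7$. The transitive group $P_\Delta^\Delta$ has a transitive subgroup with $O(\log s)$ generators. Indeed, if a subgroup has $j\ge2$ orbits, then each orbit but the largest is preserved by a random element with probability at most $1/2$; so one more generator can reduce $j-1$ to at most $\frac34(j-1)$. Also $D$ has at most $\log|D|=O(\sqrt s\log s)$ generators. Lemma~\ref{bounds}(d) and the count of conjugates leave $\exp O(\sqrt s\log^2s)$ choices for $D$.

\emph{Case 2: $s\ge7$, $D$ is a giant, and $N\ne1$.} The group $E=N\cap\Alt(\Delta)^\Sigma$ projects onto every factor, so by Scott's lemma it is a product of diagonal subgroups. It is determined by the $P$-invariant partition of $\Omega$ into classes of points with equal stabilizers in $E$. So there are at most $\ell^{\log\ell}$ choices for $E$. The index of $E$ in its normalizer in $\Sym(\Delta)^\Sigma$ is at most $2^{\ell/s}$. This bounds the number of choices for the coset $Ex$, and hence for $R$.

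\emph{Case 3: $s\ge7$, $D$ is a giant, and $N=1$.} Fix $\alpha\in\Delta$. Then $R$ is determined by the subgroup $\overline{R_\alpha}$ of $\bar R$, because $P$ identifies its cosets with $\Omega$. This subgroup is a point stabilizer in an action of $\bar R_\Delta$ as a giant of degree $s$. The kernel of that action is the centralizer of a factor in a fixed chief series of $\bar R_\Delta$, giving at most $\log(\ell!)$ choices. Each kernel leaves $s$ choices for the stabilizer.
\end{proof}

\begin{lem}\label{top}
Let $G_*\le H\le\Sym(X)$, with $|G_*|\le n^\beta$. Suppose that $H$ acts on a set $\Omega$ of size at most $2\log n$, and that
\begin{enumerate}[(a)]
\item $G_*$ is transitive on $\Omega$;
\item the kernel of the action has order $n^{O(\beta)}$;
\item an element of $H$ moving at least half of $\Omega$ fixes at most $n^{7/8}$ points of $X$.
\end{enumerate}
Then there is a tuple $\tau$ of length $O(\beta)$ such that the stabilizer of $\tau^{G_*}$ in $H$ has order $n^{O(\beta)}$.
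\end{lem}

\begin{proof}
Put $P=G_*^\Omega$. Call $x\in H^\Omega$ \emph{remote} if it differs from each element of $P$ on at least half of $\Omega$. For each group $\langle P,x\rangle$ with $x$ remote, select one such $x$. By Lemma~\ref{count}, the selected elements have $n^{O(\beta)}$ preimages $h\in H$ in all. For each of these, a random tuple $\tau$ of length $t$ satisfies $\tau^h\in\tau^{G_*}$ with probability at most $n^{\beta-t/8}$. So, for some $\tau$ of length $O(\beta)$, none of them preserves $\tau^{G_*}$.

Let $Q$ be the group induced on $\Omega$ by the stabilizer of $\tau^{G_*}$. It contains $P$ and no selected element, so it contains no remote element. Thus each element of $Q$ is the product of an element of $P$ and an element fixing more than half of $\Omega$. Lemma~\ref{shearer} gives $|Q|\le|P|\,2^{|\Omega|}|Q|^{1/2}$, whence $|Q|=n^{O(\beta)}$.
\end{proof}

\section{Ordered edges}\label{ordered}

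Write $G[\tau]$ for the stabilizer of $\tau^G$ in $M$. Appending entries to $\tau$ cannot enlarge this group.

\begin{lem}\label{tuple}
There is a base $\tau$ for $G$, of length $O(\beta)$, with $G[\tau]=G$.
\end{lem}

It is enough to find $\tau$ of length $O(\beta)$ with $|G[\tau]|=n^{O(\beta)}$. For then $G[\tau]$ has a base of size $O(\beta)$, by Lemma~\ref{bounds}(a). Appending it gives a tuple $\tau'$ with $G[\tau']=G[\tau']_{(\tau')}G=G$. This already settles case (S), and case (D) with $a<7$.

The next observation combines Wielandt's argument on bases and invariant relations~\cite{Wie} with the usual one for coloured Cayley graphs.

\begin{lem}\label{cayley}
Let $B$ be an ordered base for a permutation group $G_*$, and let $g\in G_*$. If $\tau$ includes $B$ and $B^g$, and $H\ge G_*$ preserves $\tau^{G_*}$, then $H_{(\tau)}=H_{(B)}$, and $g$ normalizes this group.
\end{lem}

\begin{proof}
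A member of $\tau^{G_*}$ is determined by its entries in the positions of $B$, and also by those in the positions of $B^g$. So $H_{(B)}=H_{(\tau)}=H_{(B^g)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tuple} in cases (P) and (D)]
In case (P), take a tuple $\tau_1$ in $\Delta$, and let $\tau$ consist of the corresponding constant points of $\Delta^\ell$. The projection of $\tau^G$ on each coordinate is $\tau_1^{G_1}$. So $G[\tau]\le H_1\wr S_\ell$, where $H_1$ is the stabilizer of $\tau_1^{G_1}$ in $\Sym(\Delta)$.

Suppose that $G_1$ is almost simple with socle $\langle g,g'\rangle$. Then $|G_1|^\ell\le|G|^2$, so $G_1$ has a base $B$ of size $O(\beta)$. Take $\tau_1=(B,B^g,B^{g'})$. By Lemma~\ref{cayley}, the transitive group $\langle g,g'\rangle$ normalizes $(H_1)_{(\tau_1)}$. So this stabilizer is trivial, and $H_1=G_1$. Now apply Lemma~\ref{top} to $G_1\wr S_\ell$ acting on the coordinates. An element moving half of them has at most $3\ell/4$ cycles on them, so it fixes at most $n^{3/4}$ points.

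Suppose that $G_1$ is of type (D), with socle $T^a$ and envelope $M_1$. Let $\tau_1$ consist of six distinct points. Then $H_1$ is not a giant, so $H_1\le M_1$ by Lemma~\ref{incl}(a). If $a<7$, then $|M_1|^\ell=n^{O(1)}$, and we finish as before. If $a\ge7$, apply Lemma~\ref{top} to $M_1\wr S_\ell$ acting on the $a\ell$ simple factors. Here $G$ is transitive and the kernel has order at most $n^2$. The points of $X$ are the orbits of a semiregular group $T^\ell$ on $T^{a\ell}$. The number of them fixed by an element is the average number of fixed points of its lifts to $T^{a\ell}$. If the element moves half the factors, this is at most $|T|^{3a\ell/4}\le n^{7/8}$. With $\ell=1$, the same argument covers case (D).
\end{proof}

In case (A) we take $0$ as the first entry of our tuple and work with linear groups. Write $G_0[\tau]$ for the stabilizer of $\tau^{G_0}$ in $\GL(V)$. We use the structure theorem for large primitive linear groups, due to Liebeck and Shalev~\cite{LSh} and to Jaikin-Zapirain and Pyber~\cite[Proposition~5.7]{JP}, in the following form.

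\begin{lem}\label{linear}
There is a constant $c_0$ such that every primitive irreducible group $P\le\GL(W)$, with $W$ a finite vector space over $\F_p$, has a normal subgroup $A$ of index at most $|W|^{c_0}$ for which one of the following holds.
\begin{enumerate}[(a)]
\item $A=1$.
\item $A=A_m$ with $m\ge20$, and $W$ is a direct sum of copies of the fully deleted permutation module over $\F_p$.
\item $A$ is a quasisimple classical group ($\SL$, $\Sp$, $\mathrm{SU}$ or $\Omega$) with natural module $\F_q^u$, where $q=p^f$ and $u\ge100$, and $W$ is a direct sum of copies of this module.
\end{enumerate}
\end{lem}

Here $A$ comes from the largest alternating or classical tensor factor. The other factors, and factors of bounded dimension, are absorbed into $|W|^{c_0}$. In (c) we have $q^{u^2/3}\le|A/Z(A)|\le|A|\le q^{u^2}$.

For each $H$ with $G_0\le H\le\GL(V)$, fix an $H$-invariant decomposition $V=W_1\oplus\dots\oplus W_\ell$ for which the group $P$ induced on $W_1$ is primitive. Let $A$ be as in Lemma~\ref{linear}, and let $N$ be the kernel of $H$ on the summands.

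Suppose that $A$ is classical. If $N\cap A^\ell$ is central in $A^\ell$, then $|N|\le n^{c_0+1}$. Otherwise $N\cap A^\ell$ projects onto each copy of $A$. By Scott's lemma, its derived group is then a direct product $E=E_1\times\dots\times E_s$ of quasisimple groups, permuted transitively by $H$. Correspondingly $V=V_1\oplus\dots\oplus V_s$, where $E_j$ acts trivially on $V_i$ for $i\ne j$. Each $V_j$ is a direct sum of $w$ irreducible modules, say, and $E_j$ induces the natural classical group on each. Thus
\begin{equation}\label{sizes}
n=q^{suw},\qquad |N:E|\le n^{c_0+1},\qquad |N|\le n^{c_0+1+u/w}.
\end{equation}

Fix a base $B$ for $G_0$, of length $b=O(\beta)$, containing a non-zero vector. Put $c_1=3c_0+10$. Call $H$ \emph{heavy} if the group $E$ arises and $u\ge c_1bw$.

\begin{lem}\label{heavy}
There is a tuple $\tau$ of length at most $2b+1$ such that $G_0[\tau]$ is not heavy.
\end{lem}

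\begin{proof}
We may suppose that $H=G_0[B]$ is heavy. The orbit $B^E$ is a product $O_1\times\dots\times O_s$, where $O_j$ is the $E_j$-orbit of the projection of $B$ to $V_j$. We may assume that the projection to $V_1$ is non-zero.

Since $B^E$ is a block for $H$ on $B^H=B^{G_0}$, its stabilizer $L$ in $G_0$ is transitive on it. The group $L$ also acts on the disjoint union of the $O_j$. Two members of $B^E$ differing only in $O_1$ are $L$-equivalent, so they have equally many components in each orbit of this action. Therefore $O_1$ lies in a single orbit, and $L_{V_1}$ is transitive on $O_1$.

Now $|O_1|$ is divisible by the length of an orbit of non-zero vectors in a natural module. The standard formulae show that any such length has a divisor $p^e+1$ or $p^e-1$ with $e\ge uf/3$. By Zsigmondy's theorem, $|O_1|$ has a prime divisor $\rho\ne p$ modulo which $p$ has order at least $uf/3$. Choose $g\in L_{V_1}$ inducing an element of order $\rho$ on $V_1$.

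The centralizer of $E_1$ in $\GL(V_1)$ is a product of groups $\GL(w_i,q)$ with $w_i\le w<u/3$, so its order is prime to $\rho$. So is $|\Out E_1|$, whose prime divisors divide $2f(q-1)$. Hence $g$ acts on $V_1$ as a non-central element of $E_1$. Take an irreducible $E_1$-submodule $U$ of $V_1$. It contains a non-trivial irreducible $\F_p\langle g\rangle$-submodule $U_0$, and $\dim U_0\ge\frac13\dim U$. Choose $0\ne x\in U_0$, and put
\[
\tau=(B,B^g,x),\qquad H'=G_0[\tau]\le H.
\]
By Lemma~\ref{cayley}, $H'_{(B)}$ fixes $U_0$ pointwise.

Suppose that $H'$ is heavy, and use primes for its data. A normal subgroup of $H'$ either contains $E'$ or meets it centrally, and
\[
|E'/Z(E')|\ge n^{u'/(3w')}>n^{c_0+3}.
\]
The group induced by $E'$ on $\{W_1,\dots,W_\ell\}$ has no non-abelian alternating composition factor, so its order is at most $3^\ell\le n^2$ \cite[Corollary~1.5]{Mar}. Hence $E'\le N$, and then $E'\le E$ by~\eqref{sizes}.

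Thus $U$ is $E'$-invariant, and is a direct sum of natural modules for the groups $E'_j$. Since $\prod_j(E'_j)_{(B)}$ fixes $U_0$ pointwise, some $(E'_j)_{(B)}$ fixes pointwise a subspace of at least one third of the dimension in one of its natural modules. Lemma~\ref{shearer} gives
\[
(q')^{u'^2/9}\le|E'_j:(E'_j)_{(B)}|\le|V'_j|^b=(q')^{u'w'b}.
\]
This contradicts $u'\ge c_1bw'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tuple} in case (A)]
Let $H=G_0[\tau]$ be given by Lemma~\ref{heavy}. If $A$ is trivial or classical, then $|N|=n^{O(\beta)}$. So Lemma~\ref{top} applies, with $G_*=G_0$ and $\Omega$ the set of summands $W_i$.

Let $A=A_m$. Write $W_1=D\otimes W_0$, with $D$ the fully deleted module, so that $P\le S_m\times\GL(W_0)$. Then $H$ acts on a set $\Omega$ consisting of $m$ letters for each summand. We have $|\Omega|\le2d$, and the kernel has order at most $|C_P(A)|^\ell\le n^{c_0}$. Moreover $H$ acts on $\tilde V=\bigoplus_{\Omega}W_0$, and $V$ is a section of $\tilde V$ with $\dim\tilde V-d\le d/9$. If $h$ moves at least $(m-1)\ell/2$ letters, then $h-1$ has rank at least $d/4$ on $\tilde V$, hence at least $d/8$ on $V$. So Lemma~\ref{top} applies if $G_0$ is transitive on $\Omega$.

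The stabilizer of $W_1$ in $G_0$ is irreducible on $W_1$, and hence on $D$. So it preserves no set of $j$ letters with $2\le j\le m/2$. Thus, if $G_0$ is intransitive on $\Omega$, it has just two orbits, and one of them, $\Omega_0$, has one letter for each summand. In this case, fix $0\ne w_0\in W_0$. Choose $x,x'\in V$ whose components in each summand are the images of $(e_\omega-e_\lambda)\otimes w_0$ and $(e_\omega-e_{\lambda'})\otimes w_0$, where $\omega\in\Omega_0$ and $\omega,\lambda,\lambda'$ are distinct letters. Each component has a unique representative supported on two letters. So an element of $H$ fixing $x$ and $x'$ preserves $\Omega_0$. Hence $G_0[\tau,x,x']$ preserves $\Omega_0$, and we apply Lemma~\ref{top} to its action on $\Omega\setminus\Omega_0$.
\end{proof}

\section{Rigid edges}\label{rigid}

From now on, $C\beta\le k\le n/2$. If $k>n^{2/5}$, a \emph{standard} random set is a uniformly chosen $k$-subset of $X$. If $k\le n^{2/5}$, it is a set
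\[
Y=Z\cup\{y_1,\dots,y_t\},\qquad t=k-|Z|\ge k/2,
\]
where the \emph{core} $Z$ is fixed and the $y_i$ are independent uniform points. Then $|Y|=k$ with probability $1-o(1)$, and all events below are understood to include this condition. With empty core, we recover the uniform distribution.

\begin{lem}\label{prob}
Let $f\in\Sym(X)$.
\begin{enumerate}[(a)]
\item If $f$ moves $\mu$ points and $Y$ is a uniform $k$-set, then $\Prob(Y^f=Y)\le(n+1)\exp(-k\mu/3n)$.
\item If $k\le n^{2/5}$ and $Y$ is standard, the probability that $Y^f=Y$ and $f$ moves at least $2s$ of the $y_i$ is at most $n^{-s/5}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Select points independently with probability $k/n$. The resulting set has size $k$ with probability at least $1/(n+1)$. There are at least $\mu/3$ disjoint pairs $\{x,x^f\}$, and each is split with probability at least $k/n$.

(b) Mark one point in each cycle of $f$ on $Y$, choosing it in $Z$ if possible. At least $s$ of the $y_i$ are unmarked. Choose $s$ of them, and their predecessors in the cycles, in at most $k^{2s}$ ways. The resulting $s$ equations have no circular dependence, so they hold with probability $n^{-s}$.
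\end{proof}

Let $k\le n^{2/5}$. For an $s$-set $J\subseteq\{1,\dots,t\}$, let $\sigma_0$ be the set $Z\cup\{y_j:j\in J\}$. List the other $y_j$ in order as $z_1,\dots,z_{t-s}$, and put $\sigma_i=(\sigma_0,z_1,\dots,z_i)$. The stabilizer of $\sigma_i$ fixes $\sigma_0$ setwise and $z_1,\dots,z_i$ pointwise.

\begin{lem}\label{hits}
Let $k\le n^{2/5}$, and let $\mathcal H$ be a family of subgroups of $\Sym(X)$ whose union has size $n^{O(\beta)}$. There is $s=O(\beta)$ with the following properties.
\begin{enumerate}[(a)]
\item With probability $1-o(1)$, for each $H\in\mathcal H$ there is an $s$-set $J$ such that $H_Y$ stabilizes every $\sigma_i$.
\item For each $J$ and $i$, let $D_i$ be a group, depending only on $\sigma_i$, which moves at least $n/7$ points. Call $i$ a \emph{hit} if $D_i$ moves $z_{i+1}$. With probability at least $0.99$, there are at least $t/10$ hits for every $J$.
\end{enumerate}
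\end{lem}

\begin{proof}
By Lemma~\ref{prob}(b), for suitable $s=O(\beta)$, with probability $1-o(1)$ every element of every $H_Y$ moves at most $s/2$ of the $y_i$. A point moved by a group is moved by at least half its elements, and (a) follows.

For fixed $J$, the number of hits dominates a binomial variable with parameters $t-s$ and $1/7$. So (b) fails with probability at most $\binom ts e^{-ct}$. This is less than $0.01$ when $C$ is large.
\end{proof}

\begin{lem}\label{cost}
Suppose that $M$ has minimal degree at least $n/7$ and a base $Z$ of size $O(\beta)$. If $k\le n^{2/5}$, the standard set with core $Z$ satisfies $M_Y=1$ with probability at least $0.9$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{hits} with $\mathcal H=\{M\}$. Put $D_i=M_{\sigma_i}$ if this group is non-trivial, and $D_i=M$ otherwise. If $M_Y\ne1$, then for the set $J$ in (a) all the $M_{\sigma_i}$ are non-trivial, and every hit makes them decrease. They embed in $\Sym(\sigma_0)$, where subgroup chains have length less than $2|\sigma_0|=O(\beta)$~\cite{Bab}. This contradicts (b).
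\end{proof}

When $M$ has no small base, or has small minimal degree, we need an explicit core. Let $\Omega$ be the disjoint union of sets $\Omega_1,\dots,\Omega_\ell$, each of size $v$ or $v+1$, where $v\ge5$. A \emph{transversal} is a set with one element in each $\Omega_i$.

\begin{lem}\label{gadget}
There is a constant $\ell_0$ with the following property. Let $\tau$ be a non-empty tuple of $O(\beta)$ transversals, and let $k\ge C\beta$. Suppose that either $3\le\ell<\ell_0$ and $k\le v^{6/5}$, or $\ell\ge\ell_0$ and $k\le(\ell v)^4$. Then there is a set $Z$ of $O(\beta)$ transversals such that the following holds with probability tending to $1$ as $v^\ell\to\infty$. If $Y$ consists of $Z$ and $k-|Z|$ independent uniform transversals, then $|Y|=k$, and every permutation of $\Omega$ preserving $Y$ preserves each entry of $\tau$.
\end{lem}

\begin{proof}
We choose $Z$ at random; a suitable fixed $Z$ then exists by averaging. The claim $|Y|=k$ follows from $k^2/v^\ell\to0$.

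Suppose that $\ell<\ell_0$. In each $\Omega_i$ choose $\min(|\Omega_i|,|\tau|+1)$ elements, including those used by $\tau$. Arrange them in a path visiting the parts cyclically, larger parts first. Join the second vertex to the fourth. The resulting graph $F$ is asymmetric and has maximum degree $3$. For each edge of $F$, put into $Z$ three distinct random transversals containing it.

Consider a pair which is not an edge of $F$. At most $18$ members of $Y$ are required to meet it, and each of these contains it with conditional probability at most $2/v$. For the other members the bound is $2/v^2$. These bounds sum to $O(v^{-4/5})$, so the pair lies in three members with probability $O(v^{-12/5})$. There are $O(v^2)$ pairs. So, with probability $1-o(1)$, the edges of $F$ are exactly the pairs lying in at least three members of $Y$. A permutation preserving $Y$ then fixes each vertex of $F$.

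Now suppose that $\ell\ge\ell_0$. Divide the coordinates into blocks $I_0,I_1,I_2$, each of size $h$ or $h-1$. Put $L=12|\tau|+4$. We define \emph{segments} $s_0,\dots,s_L$, where $s_j$ has one element in each $\Omega_i$ with $i\in I_{j\bmod3}$. The segments $s_4,s_8,\dots,s_{12|\tau|}$ are prescribed: $s_4,s_8,s_{12}$ are the three pieces of the first entry of $\tau$, the next three are the pieces of the second entry, and so on. Every other $s_j$ is chosen uniformly, subject to being disjoint from $s_{j-3}$ when $j\ge3$. We regard the three pieces of each random member of $Y\setminus Z$ as further segments.

Compare two segments on the same block, not both prescribed. Conditionally on the earlier choices, they agree in different coordinates independently, each time with probability at most $1/(v-1)\le1/4$. By Chernoff's bound, they differ in at least two thirds of the coordinates, except with probability $v^{-c\ell}$. If $\ell_0$ is large, this holds for all $O(k^2)$ pairs with probability $1-o(1)$.

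Change two elements of $s_L$ so that they agree with $s_{L-3}$. Let $Z$ consist of the transversals
\[
x_j=s_j\cup s_{j+1}\cup s_{j+2}\qquad(0\le j\le L-2).
\]
Consecutive $x_j$ are at Hamming distance at most $h$. Any other two members of $Y$ are covered by the comparison above on at least two blocks, so their distance is at least $\frac43(h-1)-2>h$. Thus the relation ``distance at most $h$'' makes $Y$ into the path $Z$ together with isolated points. The first edge of this path has length at least $h-1$, and the last has length at most $h-2$. So a permutation preserving $Y$ preserves each $x_j$. It therefore preserves each prescribed segment $s_j=x_j\setminus x_{j+1}$, and hence each entry of $\tau$.
\end{proof}

In case (P), let $\Omega$ be the disjoint union of $\ell$ copies of $\Delta$. In case (J), let it be the set of $m$ letters. In both cases $M$ acts faithfully on $\Omega$.

\begin{lem}\label{uniform}
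In cases (P) and (J), if $20|\Omega|\log n\le k\le n/2$, then a uniform $k$-set $Y$ has $M_Y=1$ with probability $1-o(1)$.
\end{lem}

\begin{proof}
An element $g$ moving $s$ elements of $\Omega$ moves a proportion at least $s/(2|\Omega|)$ of $X$. In case (P), either $g$ moves a coordinate and fixes at most $n/|\Delta|$ points, or it moves at least $s/\ell$ symbols in some coordinate. In case (J), choose a random $r$-set and a random letter $\omega$ in it; then $\omega^g$ is outside the set with probability $\frac sm\cdot\frac{m-r}{m-1}$. By Lemma~\ref{prob}(a),
\[
\Prob(M_Y\ne1)\le(n+1)\sum_{s\ge2}|\Omega|^s\exp\bigl(-ks/(6|\Omega|)\bigr)=o(1).\qedhere
\]
\end{proof}

\begin{lem}\label{label}
Exclude the graph cases, and let $\tau$ be as in Lemma~\ref{tuple}. There is a random $k$-set $Y$ such that $M_Y$ fixes $\tau$ with probability at least $0.9$. Except in case (J), $Y$ is standard. In case (S) outside (J), $M_Y=1$ with this probability, and the core is a base for $M$ when $k\le n^{2/5}$.
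\end{lem}

\begin{proof}
\emph{Cases (P) and (J).} Here $|\Omega|=O(n^{1/3})$. By Lemma~\ref{uniform} we may assume that $k<20|\Omega|\log n$, which is less than $n^{2/5}$. In case (P), Lemma~\ref{gadget} now applies directly.

In case (J), divide the letters into $r$ parts of size $v=\lfloor m/r\rfloor$ or $v+1$. Independent random surjections from $\{1,\dots,v+1\}$ onto the parts give $v+1$ transversals. These separate any two given letters with probability at least $1-1/v$. Repeating this $1+\lceil2\log m/\log v\rceil$ times yields a base for $M$ consisting of transversals. Since $\log n=O(r\log v)$, its length is $O(\beta)$. Apply Lemma~\ref{gadget} to this base, with $\ell=r$.

\medskip
In all remaining cases, $\log|M|=O(\log^2n)$ and $M$ has minimal degree at least $n/7$. (For $S_m$ on $r$-sets with $m/5<r<m/2$, note that $m=O(\log n)$ and $r(m-r)/m^2>1/7$.) By Lemma~\ref{prob}(a), a uniform set has $M_Y=1$ with probability $1-o(1)$ once $k\ge\log^3n$. For $k\le n^{2/5}$, Lemma~\ref{cost} covers case (S), case (D) with $a$ bounded, and case (A) with $d$ bounded. Two cases are left, both with $k<\log^3n$.

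\medskip
\emph{Case (D) with $a$ large.} The points of $X$ are the orbits on $T^a$ of the group $D\cong T$ of diagonal left multiplications. Elements of $M$ lift to elements of $\Sym(T)\wr S_a$ normalizing $D$. Lift $\tau$ to $T^a$, use the second construction in Lemma~\ref{gadget} with $v=|T|$ and $\ell=a$, and project to $X$. We require the comparison of segments to hold also after one of them is multiplied by any element of $D$. This multiplies the failure probability by only $v$. For $1\ne\delta\in D$ and $|i-j|\le1$, the points $x_i$ and $\delta x_j$ differ throughout two blocks. Thus the full preimage of $Y$ consists of the disjoint paths $\delta Z$ ($\delta\in D$) and isolated points. Each element of $M_Y$ has a lift preserving $Z$, and this lift fixes the lifted tuple as before.

\medskip
\emph{Case (A) with $d$ large.} Choose independent vectors $e_1,\dots,e_s$ whose span contains $\tau$, where $s=O(\beta)$ exceeds a suitable constant. Let $F$ be a subdivision of $K_4$ on $\{1,\dots,s\}$ whose six paths have different lengths. It is asymmetric and triangle-free. Take as core
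\[
Z=\{0\}\cup\{e_i:1\le i\le s\}\cup\{e_i+e_j:ij\in E(F)\}.
\]
A \emph{parallelogram} is a set of four distinct points $x_1,\dots,x_4$ with $x_1+x_2=x_3+x_4$. Every point of $Z$ lies in a parallelogram in $Z$. With probability $1-O(k^4/n)$, no $y_i$ lies in a parallelogram in $Y$, and then $M_Y$ preserves $Z$.

Distinct members of $Z$ have distinct supports. So the supports of the non-zero points of a parallelogram cannot be split into two classes with disjoint unions. As $F$ has maximum degree $3$, each non-zero point lies in boundedly many parallelograms, whereas $0$ lies in at least $s$. Hence $M_Y$ fixes $0$. It therefore preserves the triples of distinct non-zero points of $Z$ in which one is the sum of the other two. These are the triples $\{e_i,e_j,e_i+e_j\}$ with $ij\in E(F)$. The $e_i$ are the points in more than one triple, so $M_Y$ permutes them by automorphisms of $F$. It therefore fixes their span pointwise.
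\end{proof}

\section{Overgroups outside the envelope}\label{outside}

In this section $Y$ is standard, and the graph cases are excluded. Call an overgroup of $G$ \emph{exceptional} if it is as in Lemma~\ref{incl}(b) or (c), or if it is as in Lemma~\ref{incl}(d) and is not almost simple.

\begin{lem}\label{far}
With probability $1-o(1)$, no exceptional overgroup preserves $Y^G$.
\end{lem}

\begin{proof}
Each exceptional overgroup contains one of the groups $S^\ell$ listed in Lemma~\ref{incl}, acting on a $G$-invariant decomposition $X=\Gamma^\ell$. We first show that there are $n^{O(\beta)}$ such groups. In case (P) this follows from the count of invariant partitions. In case (S) the decomposition is determined by two boundedly generated subgroups of $T$.

In case (A), choose $0\ne x\in V_1$. The connected components of the linear matroid on $x^{G_0}$ give the finest direct decomposition of $V$ whose summands cover this orbit. The group $G_0$ permutes these summands transitively, and the $V_i$ are obtained by grouping them into blocks. So there are at most $nd^{\log d}$ decompositions. If $|V_1|=p$ and $S=\PSL(e,q)$, there are at most $\log p$ pairs $(e,q)$. By Sylow's theorem, at most $p^2$ conjugates of $S$ contain the translations of $V_1$. The other possibilities for $S$ are bounded in number.

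Next we find in each $S^\ell$ an element $h$ such that every member of $hG$ fixes at most $n^{1-c}$ points. Put $v=|\Gamma|$, and identify the coordinates so that $G\le G_1\wr S_\ell$, where $G_1$ is now the component on $\Gamma$, a primitive group.

In case (S), take $h=(x,1)$ with $1\ne x\in T$. As $G$ is almost simple, $h\notin G$. So a member of $hG$ either interchanges the coordinates, or induces on one of them a non-identity element of an almost simple group with socle $\Sp(4,q)$. It fixes a proportion at most $4/(3q)$ of the points~\cite{LSa}, and $n<q^8$.

In the other cases, it suffices to find $h_1\in S$ such that every member of $h_1G_1$ fixes at most $v^{1-c}$ points. We then take $h=(h_1,\dots,h_1)$, noting that a cycle of coordinates contributes a factor of at most $v$ to a count of fixed points.
\begin{itemize}
\item If $v$ is bounded, take any $h_1\in S\setminus G_1$.
\item If $S=\Alt(\Gamma)$ and $v$ is large, choose $h_1$ at random. For $g_1\in G_1$, the element $h_1g_1$ has at least $s$ fixed points with probability at most $2/s!$. Take $s=\lceil v^{3/4}\rceil$ and use $|G_1|<50v^{\sqrt v}$.
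\item If $S=\PSL(e,q)$ and $v$ is a large prime, again choose $h_1$ at random. As $S$ has at most two orbits on ordered triples of distinct points, $h_1g_1$ fixes at most two such triples on average. So it has at least $v^{3/4}$ fixed points with probability $O(v^{-9/4})$, while $|G_1|<v^2$.
\end{itemize}

If an exceptional overgroup preserves $Y^G$, then some member $f$ of one of these cosets $hG$ fixes $Y$. There are $n^{O(\beta)}$ candidates for $f$. If $k>n^{2/5}$, we use Lemma~\ref{prob}(a) and $\beta=O(n^{1/3})$. If $k\le n^{2/5}$, then $f$ either fixes half of the $y_i$ or moves half of them. So Lemma~\ref{prob}(b) gives
\[
\Prob(Y^f=Y)\le2^tn^{-ct/2}+n^{-\lfloor t/4\rfloor/5},
\]
which suffices when $C$ is large.
\end{proof}

Almost simple overgroups of an almost simple group are handled through the classification of exact factorizations.

\begin{lem}\label{exact}
Let $G<H$ be almost simple groups with socles $T\ne S$, where $|T|$ is sufficiently large. Suppose that $H=KG$ and $K\cap G=1$. Then one of the following holds.
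\begin{enumerate}[(i)]
\item $S=A_m$, and $K$ contains the pointwise stabilizer $A_{m-3}$ of three letters.
\item Either $S=A_m$ and $T$ is the pointwise stabilizer of one or two letters, or $S$ is classical. Here $|S|\le|T|^3$, and for given $T$ only boundedly many isomorphism types of $S$ occur.
\end{enumerate}
\end{lem}

For non-solvable $K$, the three infinite families found by Li, Wang and Xia~\cite{LWX} give (i). For solvable $K$, the lists of Li and Xia~\cite{LX} and Burness and Li~\cite{BL} give (ii). In the classical families, $T$ is, up to isomorphism, the socle of the stabilizer in $S$ of a non-singular point or a quadratic form.

\begin{lem}\label{simple}
In case (S) outside (J), let $Y$ be as in Lemma~\ref{label}. The probability that $M_Y=1$ and that some almost simple overgroup outside $M$ preserves $Y^G$ is at most $0.1$.
\end{lem}

\begin{proof}
Such an overgroup $H$ has socle $S\ne T$, and Lemma~\ref{exact} applies with $K=H_Y$.

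In case (i), $n\le|G|=|H:K|\le2m^3$. So $X$ is the set of $r$-subsets of the letters, with $r\le3$ \cite[Theorem~5.2A]{DM}. Then $A_{m-3}$ has at most eight orbits on $X$. It fixes at most three points, and its other orbits have length at least $m-3$. Hence $k\ge n^{1/3}-3$. The set $Y$ is determined by the transitive action of $G$ on the letters, an equivariant bijection from the $r$-sets to $X$, three letters, and a union of orbits. As $|G|\le2n^3$, there are $\exp O(\log^2n)$ possibilities. Each has probability at most $2^{-k/2}$, so case (i) has probability $o(1)$.

Let $\mathcal H$ be the family of almost simple overgroups of $G$ whose socles are as in (ii). By Lemma~\ref{bounds}(d) they fall into $n^{O(1)}$ conjugacy classes. Since $T$ is transitive and has two generators, the count of conjugates shows that their union has size $n^{O(\beta)}$. None is a Cameron group, because a group fixing a letter is intransitive on $r$-sets. So all have minimal degree at least $n/3$. If $k>n^{2/5}$, Lemma~\ref{prob}(a) finishes the proof.

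Let $k\le n^{2/5}$. We apply Lemma~\ref{hits}. Let $H_i$ be the stabilizer in $\Sym(X)$ of the orbit $\sigma_i^G$, and let $S_i$ be its socle. The groups $H_i$ decrease with $i$. Put
\[
D_i=\begin{cases}
M_{\sigma_i}&\text{if }M_{\sigma_i}\ne1,\\
(GS_i)_{\sigma_i}&\text{if }M_{\sigma_i}=1\text{ and }H_i\in\mathcal H,\\
M&\text{otherwise.}
\end{cases}
\]
In the second line, $|D_i|=|GS_i:G|>1$. Suppose that $H\in\mathcal H$ preserves $Y^G$, and take $J$ as in Lemma~\ref{hits}(a). Then $H=H_YG\le H_i$ for every $i$.

Each $H_i$ is almost simple, by Lemma~\ref{incl}(d) applied to $H$. Indeed, in the exceptional case of that lemma, the transitive subgroup $T$ would have index at most $4(q^2+1)$ in $S=\Sp(4,q)$, whose proper subgroups have index greater than $q^3$. As outer automorphism groups are solvable, $S_i\ge S_{i+1}\ge S>T$.

As in Lemma~\ref{cost}, there are $O(\beta)$ hits with $M_{\sigma_i}\ne1$. If $M_{\sigma_i}=1$, then Lemma~\ref{exact} applies to $H_i$ with $K=(H_i)_{\sigma_i}$. For $i\ge4$ this group $K$ fixes four points, so (i) is impossible and $H_i\in\mathcal H$. If now $S_{i+1}=S_i$, then $D_{i+1}$ is a subgroup of $D_i$ of the same order, so $i$ is not a hit. By (ii), the socle can decrease only boundedly often. Thus there are $O(\beta)$ hits in all, contrary to Lemma~\ref{hits}(b).
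\end{proof}

\section{Completion of the proof}\label{completion}

Outside the graph cases, the Main Lemma is now proved. Lemma~\ref{tuple} gives (a). With positive probability, the set of Lemma~\ref{label} satisfies both (b) and (c), by Lemmas~\ref{incl}, \ref{far} and~\ref{simple}.

In the graph cases, every minimal overgroup outside $M$ is a giant, so (c) is automatic. A subset of $X$ is the edge set of a graph on $m$ vertices, or of a bipartite graph with sides of size $m=|\Delta|$.

\begin{lem}\label{graph}
There is a constant $N_0\ge200$ such that, for $N\ge N_0$ and $N\le e\le N^2/200$, there is a connected asymmetric bipartite graph $\Gamma(N,e)$ with $e$ edges and sides of sizes $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$.
\end{lem}

\begin{proof}
Take the path $1,2,\dots,N$. Add $e-N+1$ edges, each joining two multiples of $3$ which have opposite parity and are less than $N/2$. There are $N^2/144-O(N)$ such pairs. The edges of the path are those with an end of degree at most $2$, so every automorphism preserves the path. Its reversal does not preserve the added edges.
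\end{proof}

If $k>m^2/200$, Lemma~\ref{uniform} gives a set with $M_Y=1$. So let $k\le m^2/200$. For the action on pairs we have $k\ge C\beta\ge m$, and we take $Y=\Gamma(m,k)$. In the bipartite case we take $Y=\Gamma(\min(k,2m),k)$, placed so that its vertices include both coordinates of each entry of $\tau$. Then $M_Y$ fixes these vertices, so (b) holds. This proves the Main Lemma and Theorem~\ref{main}.\qed

\section{The constant $3/2$}\label{constant}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Every $k$-set defines $S_n$. Section~\ref{completion} gives a set with $M_Y=1$ for all $k\ge m$ in the action on pairs, where $\frac32\sqrt n\ge m$, and for all $k\ge2m$ in the bipartite case. By Theorem~\ref{main} and Lemma~\ref{bounds}(b), it remains to treat
\[
A_m^2\le G\le M=S_m\wr S_2,\qquad 3m/2\le k<2m.
\]
The quotient $M/A_m^2$ is dihedral of order $8$. Its central involution $z$ is the image of a pair of odd permutations. Let $\bar G$ be the image of $G$; it contains an element interchanging the sides.

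Suppose that $z\in\bar G$. Put $j=k-m$, and let $Y$ be the disjoint union of $\Gamma(2j,2j)$ and $m-j$ single edges. Each element of $M_Y$ preserves the sides and has the same sign on both. So $M_Y\le G$, and $Y$ defines $G$.

Suppose that $z\notin\bar G$. Then $|\bar G|=2$, and the only minimal overgroup $H$ of $G$ in $M$ is the preimage of $\bar G\langle z\rangle$. It suffices to find $Y$ such that every element of $M_Y$ preserves the sides and is even on the right side. For then $H_Y\le A_m^2$, and so $H\ne H_YG$.

For odd $i$, let $C_i$ be the tree with left vertices $a_1,\dots,a_i$ and right vertices $b_1,\dots,b_{2i-1}$, in which $a_s$ is joined to those of $b_{2s-2},b_{2s-1},b_{2s}$ that exist. It has $3i-2$ edges. Its side-preserving automorphisms are the identity and the reversal, and the latter acts on the right as a product of $i-1$ transpositions. Take $C_i$ for the first $N_0$ odd values of $i$. Together these trees have a constant number $R\equiv N_0\pmod2$ of right vertices, and $(3R-N_0)/2$ edges.

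Let $Y$ be the disjoint union of these trees, a graph $\Gamma(2j,e)$, and $(m-j-R)/2$ paths with three edges. Every right vertex is covered. The only component with a cycle is asymmetric, so $M_Y$ preserves the sides. Each short path has two right vertices and no non-trivial side-preserving automorphism. So $M_Y$ is even on the right. The number of edges is
\[
e+\tfrac32(m-j)-\tfrac12N_0.
\]
If $2k-3m+N_0\le m-R$, we obtain $k$ edges with $j=2k-3m+N_0$ and $e=2j$. Otherwise we take $j=m-R$, and the required value of $e$ lies between $2j$ and $2m$. Lemma~\ref{graph} applies in both cases.

For the lower bound, let $Y$ define $G=A_m\wr S_2$. An element of $M_Y$ with image $z$ would normalize $G$, and so preserve $Y^G$ without lying in $G$. Hence the pairs of signs of the side-preserving automorphisms of $Y$ form a subgroup of $\{\pm1\}^2$ avoiding $(-1,-1)$. So all these automorphisms are even on one side, say the right. In particular, no two right vertices have the same neighbourhood.

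Consider a component with $i$ left vertices, $j$ right vertices and $e\ge1$ edges. At most $i$ of its right vertices are leaves, so $e\ge2j-i$. Also $e\ge i+j-1$. Thus $e\ge(3j-1)/2$, and $e\ge3j/2$ if $j$ is even. The components with $j$ odd, including isolated right vertices, are pairwise non-isomorphic as graphs with labelled sides, since interchanging two would be odd on the right. There are therefore only $o(m)$ of them. Summing over the components gives $|Y|\ge3m/2-o(m)$.
\end{proof}

\section{Open problems}

\noindent 1. What is the best constant in Corollary~\ref{log}? Do edges of size $(1+o(1))\log_3n$ always suffice, so that $\ASL(d,3)$ is asymptotically the worst case?

\medskip\noindent 2. Does Theorem~\ref{main} hold for all $k\ge(2+o(1))\log|G|/\log n+O(1)$?

\medskip\noindent 3. Without edge-regularity, an individual group may be defined by sets much smaller than $\log|G|/\log n$. Can the least size of a defining set be determined, up to a constant factor, for every primitive group?

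\end{document}
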